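# Optimal tradeoff between speed and fidelity in quantum-state transfer through spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbative arguments suggest that a homogeneous spin channel with weak end bonds balances transfer speed against fidelity better than any other. We solve this optimization problem without perturbation theory, for $XX$ chains with $N$ channel spins, arbitrary couplings bounded by $J$, and arbitrary local fields. For two-level (Rabi-like) transfer we find the shortest time at every even $N$, up to an additive term bounded independently of $N$. The homogeneous channel turns out to be optimal at leading order only. We then drop the two-level assumption. As $N\to\infty$, the largest transfer probability that any chain can reach by the time $[N+s(N/2)^{1/3}]/2J$ converges to the largest eigenvalue of the Airy kernel on $(-s,\infty)$. Channels that are homogeneous apart from finitely many weakened bonds come arbitrarily close to this value. In particular, every fidelity below one is attainable in time $[N+O(N^{1/3})]/2J$, faster than perfect transfer by a factor $\pi/2$.

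## I. Introduction

A spin chain with fixed couplings can carry a qubit between two registers without external control [1]. How quickly and how accurately it does so depends on the couplings. Fully engineered chains give perfect quantum-state transfer (QST) [2]. If no coupling exceeds $J$, however, perfect transfer over $N$ sites takes a time of at least about $\pi N/4J$ [3], and a heralded variant improves on this only slightly [4]. The fastest excitations cross the chain in the shorter time $N/2J$.

Many schemes accept a small error instead. Optimizing one bond at each end of a homogeneous chain gives ballistic transfer with amplitude $0.8469$ as $N\to\infty$ [5], and optimizing two gives $0.98715$ [6]. More boundary parameters have been optimized numerically in finite long-range chains [7]. Impurities near the ends give asymptotically perfect transfer in a time of order $N^{3/2}$ [8], and two local fields provably give high fidelity in almost linear time [9]. One can also encode the qubit in a wave packet spread over many sites [10,11]. To our knowledge, the best fidelity for transfer between single sites at a given time below the perfect-transfer limit has not been determined.

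Our starting point is the class of weak-coupling protocols, in which the sender and receiver undergo slow Rabi oscillations [12]. Almeida [13] obtained their effective coupling, to second order, for an arbitrary field-free channel of even length. From that formula and numerical examples he concluded that homogeneous channels give the best speed-fidelity tradeoff in this regime.

Here we determine the optimal tradeoff itself. We first treat two-level transfer to all orders. This proves the conclusion of Ref. [13] at leading order and shows that it fails beyond that order. We then optimize the actual fidelity over all chains, whatever their transfer mechanism, and find the exact optimum for long chains.

Section II introduces the model, and Sec. III treats the two-level regime. Section IV gives bounds on the end-to-end propagator, which lead to the main result in Sec. V. We conclude in Sec. VI. The proofs are in Appendices A–D.

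## II. Spin chain model

The channel occupies sites $1,\dots,N$. The sender is at site $0$ and the receiver at site $n=N+1$. With $\hbar=1$,

$$
\hat H=\sum_{j=0}^{N}\frac{J_j}{2}\left(\hat\sigma^x_j\hat\sigma^x_{j+1}+\hat\sigma^y_j\hat\sigma^y_{j+1}\right)+\sum_{j=0}^{n}h_j\,\hat\sigma_j^+\hat\sigma_j^- . \tag{1}
$$

By a *chain* we mean any choice of real fields $h_j$ and couplings $0<J_j\le J\equiv1$. We assume no mirror symmetry and no bound on the fields.

On the single-excitation states $|j\rangle$, the Hamiltonian acts as a tridiagonal matrix $H$ with diagonal entries $h_j$ and off-diagonal entries $J_j$. After correction of a known phase, the fidelity averaged over input qubits is [1]

$$
F(t)=\frac12+\frac{|f(t)|}{3}+\frac{|f(t)|^2}{6},\qquad f(t)=\langle n|e^{-iHt}|0\rangle . \tag{2}
$$

It therefore suffices to optimize $|f|$.

## III. Two-level transfer beyond perturbation theory

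In this section $N$ is even. Consider a doublet of real normalized eigenvectors $u^\pm$ with energies $E\pm\lambda$, where $\lambda>0$. At the Rabi time $\tau=\pi/2\lambda$, its contribution to $f$ has modulus

$$
C=\left|u_0^+u_n^+-u_0^-u_n^-\right| . \tag{3}
$$

The other modes contribute at most $1-C$, so $|f(\tau)|\ge2C-1$. For the central doublet of a field-free chain, $C$ is the end-to-end correlation amplitude used as the figure of merit in Ref. [13].

Fix a target $C\in(\tfrac12,1)$, and set $\varphi=\arcsin[(1-C)/C]$ and $\Delta=2\varphi/N$. Let $\tau_{\min}$ be the infimum of $\tau$ over all chains and all doublets of amplitude at least $C$. Appendix A proves that, for every even $N$,

$$
\frac\pi2\left(\frac1{\sin\Delta}-\frac1{\cos\varphi}\right)\le\tau_{\min}\le\frac\pi2\left(\frac1{\sin\Delta}+\frac1{\cos\varphi}\right). \tag{4}
$$

Thus $\tau_{\min}=\pi N/4\varphi+O(1)$.

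An explicit field-free chain attains the upper value. With $\theta_j=j\Delta-\varphi$ and $1/\lambda=\csc\Delta+\sec\varphi$, its couplings are

$$
\frac{J_j^2}{\lambda^2}=
\begin{cases}
1+\cot\Delta\,(1-\sin\varphi)/\cos\varphi, & j=0,\ N,\\[2pt]
\cot^2\!\Delta\,\dfrac{\cos\theta_j-\sin\Delta}{\cos\theta_j+\sin\Delta}, & j\text{ odd},\\[6pt]
\csc^2\!\Delta+2\cot\Delta\,\sec\theta_j, & j\text{ even},\ 0<j<N .
\end{cases} \tag{5}
$$

At fixed $C$, the end bonds are of order $N^{-1/2}$. The channel is staggered by an amount of order $1/N$, with the odd bonds weaker.

For comparison, let $\tau_{\rm h}$ be the Rabi time of the central doublet for a homogeneous, field-free channel with equal end bonds and the same $C$. Define $\varphi_{\rm h}\in(0,\pi/2)$ by $\varphi_{\rm h}/\cos\varphi_{\rm h}=\sin\varphi$. Appendix A also gives

$$
\lim_{N\to\infty}\frac{\tau_{\rm h}}{\tau_{\min}}=\frac{\varphi}{\varphi_{\rm h}}=1+\frac23(1-C)^2+O\!\left((1-C)^3\right). \tag{6}
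$$

The homogeneous channel is therefore optimal as $C\to1$, even against chains with fields. On the other hand, $\varphi_{\rm h}<\sin\varphi<\varphi$. At every fixed $C<1$, the staggered chain (5) is strictly faster once $N$ is large.

This settles the tradeoff as measured by $C$. Since the other modes can add constructively to $f$, we now turn to the full amplitude and allow $N$ of either parity.

## IV. End-to-end propagator for an arbitrary coupling scheme

The amplitude $f$ is determined by

$$
G(z)=\langle n|(z-H)^{-1}|0\rangle=\frac{J_0J_1\cdots J_N}{\det(z-H)} . \tag{7}
$$

The channel factor $\Lambda_N$ of Ref. [13] is, up to sign, the corresponding quantity for the bare channel at $z=0$. We need $G$ slightly above the real axis.

Set $\ell=(n/2)^{1/3}$ and $z=E+i\eta$, where $\eta=2p/\ell$ and $p$ stays in a compact subset of $(0,\infty)$. At the band center of a homogeneous channel, the propagator decays at the rate $\kappa$ per site, where

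$$
\kappa=\operatorname{arcsinh}\frac\eta2,\qquad n\kappa=\frac{np}{\ell}-\frac{p^3}{3}+o(1). \tag{8}
$$

We measure departures from this situation by

$$
V=\sum_{j=1}^{N-1}(1-J_j),\qquad W_c(E)=\sum_{j=1}^{N}\min\{(E-h_j)^2,c\}. \tag{9}
$$

Appendix B proves two bounds. First, there is an absolute constant $c_0>0$ such that, for all large $N$, all chains and all $E$,

$$
|G(z)|\le\frac2\eta\exp\left\{-n\kappa-c_0\eta\,[V+W_1(E)]\right\}. \tag{10}
$$

The second bound has the sharp constants that we need. Let $\psi=(z-H)^{-1}|0\rangle$ and $\chi=(z-H)^{-1}|n\rangle$. For every $\varepsilon\in(0,1)$ there is a $c>0$ such that

$$
|G(z)|\le[2+o(1)]\,\eta\,\|\psi\|\,\|\chi\|\exp\left\{-n\kappa-(1-\varepsilon)\frac{\eta}{16}W_c(E)\right\}. \tag{11}
$$

This holds along any sequence of chains and energies, with $N\to\infty$, for which $\eta e^{n\kappa}|G(z)|$ stays bounded away from zero.

## V. Optimal fidelity at a given speed

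Write times as $T_s=(n+s\ell)/2$. Define a real symmetric Hilbert–Schmidt operator on $L^2(0,\infty)$, and its norm, by

$$
(K_s\phi)(x)=\int_0^\infty\operatorname{Ai}(x+y-s)\,\phi(y)\,dy,\qquad \mathcal A(s)=\|K_s\| . \tag{12}
$$

After a translation, $K_s^2$ is the Airy kernel on $(-s,\infty)$ [14], so $\mathcal A(s)^2$ is the largest eigenvalue of that kernel. Our main result is that, for every real $s$,

$$
\boxed{\ \lim_{N\to\infty}\ \sup_{\text{chains}}\ \max_{0\le t\le T_s}|f(t)|=\mathcal A(s).\ } \tag{13}
$$

The upper bound is proved in Appendix C and the lower bound in Appendix D.

Informally, $K_s$ propagates wave packets of width $\ell$ across a homogeneous channel. Its norm is the amplitude one would expect with an optimal many-site encoding and decoding, in the spirit of Refs. [10,11]. Equation (13) says that no pattern of couplings and fields beats this amplitude, and that a static chain reaches it from a single site to a single site.

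The chains that do so are simple. Given $s$ and $\varepsilon>0$, there are $\delta>0$, an integer $r$, and numbers $\beta_0,\dots,\beta_{r-1}>0$, all independent of $N$, with the following property. Put $L=2\lfloor\delta\ell/2\rfloor$ and

$$
J_0=\beta_0\sqrt{\frac{2}{\delta\ell}},\qquad J_{kL}=\min\{\beta_k,1\},\qquad J_{kL+1}=\min\{\beta_k^{-1},1\}\quad(1\le k<r). \tag{14}
$$

Mirror these bonds at the receiver's end, set all other couplings to $1$, and set all fields to zero. Then $\lim_{N\to\infty}|f(T_s)|\ge\mathcal A(s)-\varepsilon$.

The case $r=1$ is the design of Ref. [5]. The additional weak bonds act as partial mirrors that shape the emitted pulse. Passive pulse shaping has also been proposed for waveguide links [15]. Here the pulse must in addition be matched to the dispersion of the lattice.

Approximate homogeneity is also necessary. Fix $s$ and $f_0>0$. Appendix C shows that any chain with $|f(t)|\ge f_0$ at some time $0\le t\le T_s$ satisfies

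$$
\frac1N\left[V+\min_E W_1(E)\right]=O(N^{-2/3}), \tag{15}
$$

with a constant depending only on $s$ and $f_0$. In this sense homogeneous channels are optimal among all chains.

To express Eq. (13) as a minimal time, note that $\mathcal A$ is continuous and tends to zero as $s\to-\infty$, by Hilbert–Schmidt estimates. It is also strictly increasing. Indeed, for $s'<s$ the operator $K_{s'}$ is a translate of the compression of $K_s$ to $x>(s-s')/2$. Equal norms would give an eigenfunction of $K_s$, with nonzero eigenvalue, that vanishes on an interval. This is impossible because such eigenfunctions are analytic. Finally, as $s\to+\infty$,

$$
1-\mathcal A(s)^2=2^{9/4}\sqrt\pi\,s^{3/4}\,e^{-(2s)^{3/2}/3}\,[1+o(1)]. \tag{16}
$$

This eigenvalue formula was derived formally by Tracy and Widom [14] and proved by Bothner [16].

For each error $\epsilon\in(0,1)$ there is thus a unique $s_\epsilon$ with $\mathcal A(s_\epsilon)^2=1-\epsilon$. Let $T_{\min}$ be the infimum of the times at which some chain has $|f|^2\ge1-\epsilon$. Applying Eq. (13) on either side of $s_\epsilon$ and restoring $J$, we obtain, as $N\to\infty$,

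$$
T_{\min}=\frac1{2J}\left[N+s_\epsilon\left(\frac N2\right)^{1/3}+o(N^{1/3})\right]. \tag{17}
$$

By Eq. (16), $s_\epsilon\sim\frac12[3\ln(1/\epsilon)]^{2/3}$ as $\epsilon\to0$. In the two-level regime, accuracy multiplies the whole transfer time, which grows as $\pi N/[4J(1-C)]$. In an optimal chain it enters only the $N^{1/3}$ correction, and only through a logarithm.

## VI. Conclusions

We have determined the speed-fidelity tradeoff of static nearest-neighbor chains in two settings. For two-level transfer, Eq. (4) gives the optimal time to all orders, and a weakly staggered channel outperforms the homogeneous one. For unrestricted transfer, Eq. (13) gives the exact optimum for long chains. Finitely many weakened bonds raise the limiting ballistic amplitude from the value $0.98715$ of Ref. [6] to any value below one.

Equations (13) and (17) are limits at fixed error. We have not bounded their rate of convergence or the number of bonds needed for a given accuracy. The crossover to the perfect-transfer time, when the error decreases rapidly with $N$, also remains open.

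## Appendix A: Derivation of the two-level tradeoff

**Lower bound.** Suppose that a doublet has amplitude $C'>\frac12$ and satisfies

$$
1/\lambda\le\csc\Delta-\sec\varphi . \tag{A1}
$$

We show that $C'\le1/(1+\sin\varphi)=C$. If (A1) is strict, it also holds for a slightly larger $\varphi$, and then $C'<C$. This gives the lower bound in Eq. (4).

For $\mu>0$ put $x=(\mu u^++u^-/\mu)/\sqrt2$ and $y=(\mu u^+-u^-/\mu)/\sqrt2$. Then $(H-E)x=\lambda y$ and $(H-E)y=\lambda x$. Let

$$
q_j=x_j^2+y_j^2,\qquad d_j=x_j^2-y_j^2=2u_j^+u_j^-,\qquad D_j=\sum_{i\le j}d_i .
$$

Orthogonality gives $D_n=0$. Summing $\lambda d_i=x_i(Hy)_i-y_i(Hx)_i$ over $i\le j$, we find an identity in which the fields cancel:

$$
\lambda D_j=J_j(x_jy_{j+1}-y_jx_{j+1}). \tag{A2}
$$

For odd $j<N$, write $c_\pm=\sin\theta_{j\pm1}$. Then $c_+-c_-=2\cos\theta_j\sin\Delta$, and

$$
\sqrt{(1-c_-)(1+c_+)}\ge\sqrt{(1+c_-)(1-c_+)}=\cos\theta_j-\sin\Delta .
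$$

The arithmetic-geometric mean inequality, followed by (A2) and (A1), gives

$$
\begin{aligned}
q_j+q_{j+1}-c_-d_j-c_+d_{j+1}
&\ge2(\cos\theta_j-\sin\Delta)\left(|x_jy_{j+1}|+|y_jx_{j+1}|\right)\\
&\ge2\lambda(\cos\theta_j-\sin\Delta)|D_j|\\
&\ge(c_+-c_-)D_j .
\end{aligned}
$$

Equivalently, $q_j+q_{j+1}\ge D_{j+1}\sin\theta_{j+1}-D_{j-1}\sin\theta_{j-1}$. The sum over odd $j$ telescopes, with $D_0=d_0$ and $D_N=-d_n$. Since the sign of $u^-$ is free,

$$
\sum_{j=1}^Nq_j\ge|d_0-d_n|\sin\varphi . \tag{A3}
$$

Let $b_\pm=2|u_0^\pm u_n^\pm|\le1$. The left side of (A3) is at most $\mu^2(1-b_+)+\mu^{-2}(1-b_-)$. Because $C'>\frac12$, the two products in Eq. (3) have opposite signs. Hence $C'=(b_++b_-)/2$ and $d_0d_n=-b_+b_-$, so $|d_0-d_n|\ge2\sqrt{b_+b_-}$. Taking the infimum over $\mu$ gives

$$
(1-b_+)(1-b_-)\ge b_+b_-\sin^2\varphi .
$$

Add $(b_+-b_-)^2/4$ on the left, and $\sin^2\varphi$ times that quantity on the right. The result is $(1-C')^2\ge C'^2\sin^2\varphi$, as required.

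**Upper bound.** Now choose $q_0=q_n=\sec\varphi$ and, for odd $j<N$,

$$
q_j=\frac{\sin\Delta}{\cos\Delta+\sin\theta_j},\qquad q_{j+1}=\frac{\sin\Delta}{\cos\Delta-\sin\theta_j}.
$$

Put $D_j=\sum_{i\le j}(-1)^iq_i$. Induction gives $D_j=\sec\theta_j$ for even $j$, $D_j=\cos\Delta/(\cos\theta_j+\sin\Delta)$ for odd $j<N$, and $D_n=0$.

Set $h_j=0$ and $J_j=\lambda D_j/\sqrt{q_jq_{j+1}}$. These are the couplings (5). Each right side of Eq. (5) is at most $(\csc\Delta+\sec\varphi)^2$, so $J_j\le1$.

Choose $u_j=\pm\sqrt{q_j}$ so that $u_ju_{j+1}$ has sign $(-1)^j$. Then

$$
u_j(Hu)_j=(-1)^j\lambda(D_j-D_{j-1})=\lambda u_j^2 ,
$$

where $D_{-1}=0$. The vectors with components $u_j$ and $(-1)^ju_j$ thus have energies $\pm\lambda$. For odd $j<N$ we have $q_j+q_{j+1}=\tan\theta_{j+1}-\tan\theta_{j-1}$, so the channel has total weight $2\tan\varphi$. The doublet amplitude is $\sec\varphi/(\sec\varphi+\tan\varphi)=C$. This proves Eq. (4).

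**Homogeneous channel.** Write $\lambda=2\sin k$ and take $N\ge4$. Eigenvalue interlacing, after deleting sites $1$ and $N$, gives $k\le\pi/(2N-2)$. Inside the channel, $u^+$ is the standing wave with wave number $\pi/2-k$ and mirror parity $(-1)^{N/2}$. Up to normalization, $(u_j^+)^2=1+(-1)^j\sin[k(n-2j)]$ there. The eigenvalue equations at sites $0$ and $1$ then give $(u_0^+)^2=(\cos Nk+\sin k)/\lambda$. Summing the weights,

$$
\frac{1-C}{C}=\frac{N\sin k-\tan k\,\sin Nk}{\cos Nk+\sin k}.
$$

At fixed $C$ this forces $Nk\to\varphi_{\rm h}$, so $\tau_{\rm h}\sim\pi N/4\varphi_{\rm h}$. Equation (6) follows from $\varphi_{\rm h}=\varphi-\frac23\varphi^3+O(\varphi^5)$.

## Appendix B: Derivation of the propagator bounds

We refine a standard current identity for Jacobi matrices, of the kind used by Deift and Simon [17]. Exponential resolvent bounds in general go back to Combes and Thomas [18].

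By Cramer's rule, no component of $\psi$ vanishes. For $1\le j\le n$ define $m_j=J_{j-1}\psi_{j-1}/\psi_j$. Then $m_n=z-h_n$, and $m_j=z-h_j-J_j^2/m_{j+1}$ for $j<n$. Put $y_j=\operatorname{Im}m_j$, $y_j'=y_j-\eta$, and $\vartheta_j=\arg m_j\in(0,\pi)$. For $j<n$, the imaginary and real parts of the recursion read

$$
y_j'=\frac{J_j^2\sin^2\vartheta_{j+1}}{y_{j+1}},\qquad E-h_j=y_j\cot\vartheta_j+y_j'\cot\vartheta_{j+1}. \tag{B1}
$$

In particular, $\eta\le y_j\le\eta+1/\eta$.

The current $I_j=y_j|\psi_j|^2$ satisfies $I_{j+1}=y_j'|\psi_j|^2=I_j-\eta|\psi_j|^2$. Hence

$$
I_n=\eta|G|^2,\qquad I_1\le\eta\|\psi\|^2\le1/\eta .
$$

Because $y_j-y_j'=\eta$, we also have $I_j/I_{j+1}=y_j/y_j'=e^{2\Gamma(\xi_j)}$, where

$$
\Gamma(\xi)=\operatorname{arcsinh}(\eta e^\xi/2),\qquad \xi_j=-\tfrac12\ln(y_jy_j').
$$

The function $\Gamma$ is convex. Write $\Gamma(\xi)=\kappa+\kappa'[\xi+B(\xi)]$, with $\kappa'=\Gamma'(0)=\eta/\sqrt{4+\eta^2}$. Then $B$ is convex and nonnegative, and $B(0)=0$. As $\eta\to0$, it converges locally uniformly to $e^\xi-1-\xi$. For $1\le j<n$ define

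$$
g_j=B(\xi_j)-\ln J_j-\ln\sin\vartheta_{j+1},
$$

which is a sum of three nonnegative terms. By (B1),

$$
\Gamma(\xi_j)=\kappa+\kappa'\left[g_j+\tfrac12\ln(y_{j+1}/y_j)\right].
$$

The logarithms telescope. Uniformly in the chain, in $E$, and in $1\le k\le n$,

$$
I_k=I_1\exp\Big\{-2k\kappa-2\kappa'\sum_{j<k}g_j+O(\eta|\ln\eta|)\Big\}. \tag{B2}
$$

Next we relate $g_j$ to the fields. Let $2\le j<n$, and suppose that $\eta$ and $g_{j-1}+g_j$ both tend to zero. Convexity of $B$ forces $\xi_j\to0$, and $\vartheta_j,\vartheta_{j+1}\to\pi/2$. Consequently

$$
y_j,\,y_j'\to1,\qquad m_j\to i,\qquad J_j\psi_{j+1}/\psi_j=J_j^2/m_{j+1}\to-i . \tag{B3}
$$

Since $\cot^2\vartheta_{j+1}\le e^{2g_j}-1$, the Cauchy–Schwarz inequality in (B1) gives $(E-h_j)^2\le[4+o(1)](g_{j-1}+g_j)$ in this limit. For every $\varepsilon\in(0,1)$ there is therefore a $c\in(0,1]$ such that, for all small $\eta$ and with no restriction on the $g_j$,

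$$
g_{j-1}+g_j\ge\frac{1-\varepsilon}{4}\min\{(E-h_j)^2,c\}. \tag{B4}
$$

Taking $k=n$ in (B2) gives, for large $N$,

$$
|G|\le\frac2\eta\exp\Big\{-n\kappa-\kappa'\sum_jg_j\Big\}. \tag{B5}
$$

Now $\sum g_j\ge V$, because $-\ln J_j\ge1-J_j$. Also, (B4) with $\varepsilon=\frac12$ gives $\sum g_j\ge c(W_1-1)/16$. Averaging these two inequalities proves Eq. (10).

For Eq. (11), define $\tilde g_j$ and $\tilde I_j$ in the same way from $\chi$, reading the chain backwards and keeping the site labels. If $\eta e^{n\kappa}|G|$ stays bounded away from zero, (B5) and its mirror image show that $\sum g_j$ and $\sum\tilde g_j$ are $O(1/\eta)=o(n)$. We can then choose a site $k\in[2,n-2]$ at which

$$
g_{k-1}+g_k+\tilde g_k+\tilde g_{k+1}\to0 .
$$

Summing $\chi_j[(z-H)\psi]_j-\psi_j[(z-H)\chi]_j$ over $j<k$ gives

$$
G=J_{k-1}(\psi_{k-1}\chi_k-\psi_k\chi_{k-1})=\psi_k\chi_k\left(m_k-J_{k-1}\frac{\chi_{k-1}}{\chi_k}\right).
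$$

By (B3) and its mirror image, the last bracket tends to $2i$, and $|G|=[2+o(1)](I_k\tilde I_k)^{1/2}$.

Insert (B2) for both currents. Applying (B4) to the left of $k$ and its mirror image to the right omits only the sites $1$, $k$ and $N$. Thus

$$
\sum_{j<k}g_j+\sum_{j>k}\tilde g_j\ge\frac{1-\varepsilon}{8}\,[W_c(E)-3].
$$

Since $\kappa'\sim\eta/2$ and $\varepsilon$ is arbitrary, Eq. (11) follows.

## Appendix C: Upper bound on the fidelity

**Scaling limit.** Let $E_*$ be a median of $h_1,\dots,h_N$. For $\zeta=\omega+ip$ with $p>0$, define the analytic function

$$
Q_n(\zeta)=\frac{2\,i^{n+1}}{\ell}\,G\!\left(E_*+\frac{2\zeta}{\ell}\right)e^{-in\zeta/\ell-i\zeta^3/3}. \tag{C1}
$$

For any $E$, at least half of the fields satisfy $|E-h_j|\ge|E-E_*|$. With $E=E_*+2\omega/\ell$, this gives $\eta W_1(E)\ge p\min\{\omega^2,\ell^2\}$. Equations (8) and (10) then imply, for large $n$,

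$$
\left|Q_n(\zeta)e^{i\zeta^3/3}\right|\le\frac3p\exp\left\{\frac{p^3}{3}-c_0p\min\{\omega^2,\ell^2\}\right\}. \tag{C2}
$$

The $Q_n$ are therefore locally bounded in the upper half-plane.

For $t\ge0$, the residue theorem gives $f(t)=\frac{i}{2\pi}\int_{\mathbb R+i\eta}e^{-izt}G(z)\,dz$. Hence $|f(T_s)|=|\mathcal L_s(Q_n)|$, where

$$
\mathcal L_s(Q)=\frac1{2\pi}\int_{\mathbb R+i}Q(\zeta)\,e^{i\zeta^3/3-is\zeta}\,d\zeta . \tag{C3}
$$

The region $|\omega|>\ell$ contributes $o(1)$ to $\mathcal L_s(Q_n)$, uniformly in the chain and for $s$ bounded above. To see this, split it into two parts.

- Energies within distance $2$ of the spectrum occupy an $\omega$-measure $O(n\ell)$. There the integrand is $O(e^{-c_0\ell^2})$ by (C2).
- Elsewhere, Eq. (7) gives $|G|\le\operatorname{dist}(E,\operatorname{spec}H)^{-n-1}$. This integrates to $O(2^{-n})$, while $|e^{-izt}|=e^{O(\ell^2)}$.

On $|\omega|\le\ell$, (C2) permits dominated convergence. If $Q_n\to Q$ locally uniformly and $s_n\to s'\in[-\infty,\infty)$, with $T_{s_n}\ge0$, we conclude that

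$$
|f(T_{s_n})|\to|\mathcal L_{s'}(Q)|, \tag{C4}
$$

where $\mathcal L_{-\infty}=0$.

The same estimate proves Eq. (15). In Eq. (10), use half of $W_1$ to make the integral converge, and keep the rest. For $0\le t\le T_s$ this gives

$$
|f(t)|\le O(e^s)\exp\left\{-\frac{c_0}{\ell}\left[V+\min_EW_1(E)\right]\right\}+o(1).
$$

**Norm of the limit.** Take any sequence of chains and times $0\le T_{s_n}\le T_s$. Pass to a subsequence on which $s_n\to s'\le s$ and the empirical distribution of the numbers $\tilde h_j=\ell(h_j-E_*)/2$ converges weakly to a probability measure $\rho$ on $[-\infty,\infty]$.

If $\rho$ has a finite second moment, shift $E_*$ by $2/\ell$ times its mean. This only translates $\omega$ by a constant in (C2), so local boundedness and (C4) persist. In either case we now have $\int(\omega-h)^2d\rho(h)\ge\omega^2$. For every $c>0$, it follows that

$$
\liminf\frac{\eta}{16}W_c(E)=\liminf\frac pn\sum_j\min\left\{(\omega-\tilde h_j)^2,\frac{c\ell^2}{4}\right\}\ge p\omega^2 . \tag{C5}
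$$

By Montel's theorem, $Q_n\to Q$ locally uniformly along a further subsequence. Equation (11) applies at every point where $Q(\zeta)\ne0$. Combine it with Eqs. (8) and (C5), use $|e^{-i\zeta^3/3}|=e^{p\omega^2-p^3/3}$, and let $\varepsilon\to0$. The exponentials cancel, leaving

$$
|Q(\zeta)|\le\liminf\frac{4\eta}{\ell}\|\psi\|\,\|\chi\| .
$$

This inequality is trivial where $Q$ vanishes.

The spectral theorem gives $\eta\int\|\psi\|^2dE=\eta\int\|\chi\|^2dE=\pi$. By Fatou's lemma and the Cauchy–Schwarz inequality,

$$
\int_{\mathbb R}|Q(\omega+ip)|\,d\omega\le2\pi\qquad\text{for every }p>0 .
$$

Thus $Q$ lies in the Hardy space $H^1$ of the upper half-plane, with norm at most $2\pi$.

Every $H^1$ function is a product of two $H^2$ functions whose squared norms equal its $H^1$ norm. By the Paley–Wiener theorem, every $H^2$ function has the form $\hat\phi(\zeta)=\int_0^\infty\phi(x)e^{ix\zeta}dx$, with squared norm $2\pi\|\phi\|^2$ [19]. Hence $Q=\hat\phi_1\hat\phi_2$ with $\|\phi_1\|,\|\phi_2\|\le1$.

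Finally, $\operatorname{Ai}(x)=\frac1{2\pi}\int_{\mathbb R+i}e^{i\zeta^3/3+ix\zeta}d\zeta$. For finite $s'$, Fubini's theorem gives

$$
\mathcal L_{s'}(\hat\phi_1\hat\phi_2)=\int_0^\infty\phi_1(x)\,(K_{s'}\phi_2)(x)\,dx . \tag{C6}
$$

Its modulus is at most $\mathcal A(s')\le\mathcal A(s)$. Together with (C4), this proves the upper bound in Eq. (13).

## Appendix D: Construction of the optimal chains

**Choice of the pulse.** Let $\phi$ be a real normalized eigenfunction of $K_s$ with eigenvalue $\pm\mathcal A(s)$, and put $\Phi=\hat\phi$. By (C6), $|\mathcal L_s(\Phi^2)|=\mathcal A(s)$. We first arrange that $\Phi$ is an outer function, using a device of de Leeuw and Rudin [20].

Factor $\Phi=\Theta\Phi_{\rm o}$ into inner and outer parts [19]. Since $\phi$ is real, both factors can be chosen with the symmetry $\Phi(-\bar\zeta)=\overline{\Phi(\zeta)}$, and with $\Phi_{\rm o}(ip)>0$. Set $\Phi_\pm=(1\pm\Theta^2)\Phi_{\rm o}/2$. Each is outer or zero, because $1\pm\Theta^2$ has nonnegative real part.

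We have $\Phi^2=\Phi_+^2-\Phi_-^2$, and $|\Phi_+|^2+|\Phi_-|^2=|\Phi|^2$ on the real axis. By the triangle inequality, both $\Phi_\pm=\hat\phi_\pm$ must saturate $|\mathcal L_s(\Phi_\pm^2)|\le\mathcal A(s)\|\phi_\pm\|^2$.

Replace $\Phi$ by a nonzero one of them, normalized. Then $|\mathcal L_s(\Phi^2)|=\mathcal A(s)$ still holds, $|\Phi(\omega)|$ is even, and $\int|\Phi|^2d\omega=2\pi$. Since $\Phi$ is outer and positive on the imaginary axis,

$$
\ln\Phi(ip)=\frac1\pi\int_{\mathbb R}\frac{p}{p^2+\omega^2}\ln|\Phi(\omega)|\,d\omega , \tag{D1}
$$

where the integral converges absolutely.

**Response of the chain (14).** Fix $\delta$, $r$ and the $\beta_k$. Here $E_*=0$, and we take $z=i\eta$. Define

$$
v_{-1}=0,\qquad v_0=1,\qquad J_jv_{j+1}=\eta v_j+J_{j-1}v_{j-1}.
$$

The leading principal minor of $i\eta-H$ of order $j$ equals $i^jJ_0\cdots J_{j-1}v_j$. Expanding the determinant across the bond $j=\lfloor n/2\rfloor$, where $J_j=1$, and using mirror symmetry, we get

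$$
\frac1{i^{n+1}G(i\eta)}=v_{j+1}v_{n-j}+v_jv_{n-j-1}. \tag{D2}
$$

We follow the column vector $(v_j,v_{j-1})^T$ along even $j$. It starts at

$$
\begin{pmatrix}v_2\\v_1\end{pmatrix}=\sqrt{\frac2{\delta\ell}}\left[\begin{pmatrix}\beta_0\\p\delta/\beta_0\end{pmatrix}+o(1)\right].
$$

Two homogeneous steps multiply it by $\left(\begin{smallmatrix}1+\eta^2&\eta\\\eta&1\end{smallmatrix}\right)$. Since $\eta L/2\to p\delta$, each homogeneous stretch of $L+O(1)$ sites multiplies it by $M+o(1)$. Since $J_{kL}/J_{kL+1}=\beta_k$, the passage from $j=kL$ to $j=kL+4$ multiplies it by $R_k+o(1)$. Here

$$
M=\begin{pmatrix}\cosh p\delta&\sinh p\delta\\\sinh p\delta&\cosh p\delta\end{pmatrix},\qquad R_k=\begin{pmatrix}\beta_k&0\\0&1/\beta_k\end{pmatrix}.
$$

In the homogeneous middle of the chain, $v_j=A_+e^{j\kappa}+A_-(-1)^je^{-j\kappa}$. Matching at $j=(r-1)L+4$ gives $A_-=O(\ell^{-1/2})$ and $A_+=[Z(p)+o(1)]/\sqrt{2\delta\ell}$, where

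$$
Z(p)=e^{-(r-1)p\delta}\,(1,\ 1)\,R_{r-1}M\cdots R_1M\begin{pmatrix}\beta_0\\p\delta/\beta_0\end{pmatrix}>0 . \tag{D3}
$$

The right side of (D2) is therefore $2A_+^2e^{n\kappa}[1+o(1)]$. Equations (8) and (C1) yield

$$
\lim_{n\to\infty}Q_n(ip)=\frac{2\delta}{Z(p)^2}\qquad(p>0). \tag{D4}
$$

By (C2) and Vitali's theorem, $Q_n$ converges locally uniformly in the whole upper half-plane.

**Choice of the bonds.** It remains to make (D4) approach $\Phi(ip)^2$. We use the classical correspondence between layered media and orthogonal polynomials on the unit circle [21], together with two theorems of Szegő [22].

Let $w(\theta)\,d\theta/2\pi$ be an even probability measure on $[-\pi,\pi]$ with $\ln w$ integrable. First, its orthonormal polynomials $P_k(u)$ and their reversals $P_k^*(u)=u^kP_k(1/u)$ satisfy $P_0=P_0^*=1$ and

$$
P_{k+1}=\frac{uP_k-\alpha_kP_k^*}{\sqrt{1-\alpha_k^2}},\qquad P_{k+1}^*=\frac{P_k^*-\alpha_kuP_k}{\sqrt{1-\alpha_k^2}}, \tag{D5}
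$$

with real $\alpha_k\in(-1,1)$. Second, locally uniformly for $|u|<1$,

$$
\lim_{r\to\infty}\frac1{P_r^*(u)}=\mathcal D(u)\equiv\exp\left\{\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{i\theta}+u}{e^{i\theta}-u}\ln w(\theta)\,d\theta\right\}. \tag{D6}
$$

We take

$$
w(\theta)=\frac{|\Phi(\theta/2\delta)|^2}{2\delta\,\nu_\delta},\qquad \beta_k=\sqrt{\frac{1-\alpha_k}{1+\alpha_k}},
$$

where the normalizing constant $\nu_\delta$ tends to $1$ as $\delta\to0$.

At $u=e^{-2p\delta}$, the recursion (D5) multiplies the vector $(P_k^*+P_k,\ P_k^*-P_k)^T$ by $e^{-p\delta}R_kM$. This vector starts at $(2,0)^T$. Hence $P_r^*(u)$ is given by the right side of (D3), with the last column replaced by

$$
e^{-p\delta}\left(\beta_0\cosh p\delta,\ \ \beta_0^{-1}\sinh p\delta\right)^T .
$$

The ratio of each original entry to its replacement lies in $[1,e^{p\delta}]$. All the matrices have nonnegative entries, so for every $r$,

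$$
1\le\frac{Z(p)}{P_r^*(e^{-2p\delta})}\le e^{p\delta}. \tag{D7}
$$

Substituting $\theta=2\delta\omega$ in (D6) gives

$$
\ln\left[\sqrt{2\delta\nu_\delta}\,\mathcal D(e^{-2p\delta})\right]=\frac1\pi\int_{|\omega|<\pi/2\delta}\frac{\delta\sinh p\delta\,\cosh p\delta}{\sinh^2p\delta+\sin^2\omega\delta}\,\ln|\Phi(\omega)|\,d\omega .
$$

As $\delta\to0$, the kernel tends to $p/(p^2+\omega^2)$ and is bounded by a constant multiple of it. By dominated convergence and (D1), the right side tends to $\ln\Phi(ip)$.

Choose $\delta_m\to0$. By (D6), we can choose $r_m$ so that $|P_{r_m}^*\mathcal D-1|<1/m$ at $u=e^{-2p\delta_m}$ for all $p\ge1/m$. Let $Q^{(m)}$ be the $n\to\infty$ limit of $Q_n$ for the corresponding design (14). Equations (D4) and (D7) give $Q^{(m)}(ip)\to\Phi(ip)^2$ for every $p>0$.

All the $Q^{(m)}$ obey (C2) with $\ell=\infty$. Vitali's theorem and dominated convergence therefore give $\mathcal L_s(Q^{(m)})\to\mathcal L_s(\Phi^2)$. By (C4),

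$$
\lim_{m\to\infty}\ \lim_{N\to\infty}|f(T_s)|=|\mathcal L_s(\Phi^2)|=\mathcal A(s).
$$

This proves the statement accompanying Eq. (14) and completes the proof of Eq. (13).

## References

[1] S. Bose, Phys. Rev. Lett. **91**, 207901 (2003).

[2] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[3] M.-H. Yung, Phys. Rev. A **74**, 030303(R) (2006); A. Kay, arXiv:1609.01854.

[4] W. Xie, A. Kay, and C. Tamon, arXiv:2209.08160.

[5] L. Banchi, T. J. G. Apollaro, A. Cuccoli, R. Vaia, and P. Verrucchi, New J. Phys. **13**, 123006 (2011).

[6] T. J. G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, and P. Verrucchi, Phys. Rev. A **85**, 052319 (2012).

[7] F. Faria, C. C. Nelmes, T. J. G. Apollaro, T. P. Spiller, and I. D'Amico, arXiv:2508.08182; E. E. Marshall, C. C. Nelmes, T. J. G. Apollaro, T. P. Spiller, and I. D'Amico, arXiv:2608.19057.

[8] X. Chen, R. Mereau, and D. L. Feder, arXiv:1511.00038.

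[9] G. Lippner and Y. Shi, arXiv:2601.20237.

[10] T. J. Osborne and N. Linden, Phys. Rev. A **69**, 052315 (2004).

[11] H. L. Haselgrove, Phys. Rev. A **72**, 062326 (2005).

[12] A. Wójcik *et al.*, Phys. Rev. A **72**, 034303 (2005); Phys. Rev. A **75**, 022330 (2007).

[13] G. M. A. Almeida, *Interplay between speed and fidelity in off-resonant quantum-state transfer protocols*, arXiv:1803.10007.

[14] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).

[15] Z. Tian, P. Zhang, and X.-W. Chen, arXiv:1908.03683; O. Diekmann *et al.*, arXiv:2605.12018.

[16] T. Bothner, *From gap probabilities in random matrix theory to eigenvalue expansions*, arXiv:1509.07159.

[17] P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970); J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. II.

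[20] K. de Leeuw and W. Rudin, Pacific J. Math. **8**, 467 (1958).

[21] A. M. Bruckstein and T. Kailath, SIAM Rev. **29**, 359 (1987).

[22] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1* (American Mathematical Society, 2005), Secs. 1.5 and 2.4.
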